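\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A note on Weinstein's formula]{A NOTE ON WEINSTEIN'S FORMULA\\ FOR FIBONACCI PARTITIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Phi(n;t)$ be the polynomial in which the coefficient of $t^h$ counts the ways
to write $n$ as a sum of $h$ distinct Fibonacci numbers. Weinstein expressed
$\Phi(n;t)$ as a product of tridiagonal determinants read off from the Zeckendorf
partition of $n$. We give a short, self-contained proof of this formula. It rests on a single
identity for partitions with bounded parts, obtained by deleting the largest part.
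\end{abstract}

\maketitle

\section{Introduction}

We number the Fibonacci numbers as in \cite{W}, so that $f_0=f_1=1$, $f_2=2$, $f_3=3$,
$f_4=5$, and so on. A \textit{Fibonacci partition} of $n$ is a subset of
$\{f_1,f_2,\dots\}$ with sum $n$; its elements are its \textit{parts}. Giving the weight
$t$ to each part, we obtain polynomials $\Phi(n;t)$ such that
\[
\prod_{i\ge1}\bigl(1+tx^{f_i}\bigr)=\sum_n\Phi(n;t)\,x^n .
\]
The main result of Weinstein's article \cite[Th.~2.11]{W} is a determinantal formula for
$\Phi(n;t)$, restated below as Theorem \ref{main}. The purpose of this note is to prove
it more simply.

Here is the idea. Let $G_k(n)$ be the contribution to $\Phi(n;t)$ of the partitions that
use only $f_1,\dots,f_k$. Deleting the largest part shows that
\begin{equation}\label{step}
G_k(m+f_k)=t\,G_{k-1}(m)+t\,G_{k-2}(m+f_{k-2})\qquad\text{for all $m\ge0$ and $k\ge2$}.
\end{equation}
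The last term has the same form as the left side, so we may iterate and get
\[
G_k(m+f_k)=t\,G_{k-1}(m)+t^2G_{k-3}(m)+t^3G_{k-5}(m)+\cdots .
\]
As $i$ grows, $G_i(m)$ passes from $0$ to $\Phi(m;t)$ through at most one intermediate
value. Hence the sum is a geometric progression with at most one corrected term. The
progression gives the diagonal entries of the determinants, and the correction gives the
entries above the diagonal. The sum runs over every second index, so it may skip the
intermediate value; when it does, a new determinant begins.

The proof in \cite{W} takes six lemmas. It lists the partitions of a single $f_i$, cuts an
arbitrary partition of $n$ into pieces matching the Zeckendorf parts, and shows that
shifting the indices is a bijection between suitable sets of partitions. It then embeds
the set of partitions of $n$ in a Cartesian product and determines the image, once for odd
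gaps between Zeckendorf indices and once for even gaps. None of these steps is needed
here. The only facts about partitions that we use are the three immediate properties
\eqref{A}--\eqref{C} of $G_k$.

\smallskip
\emph{History}. The proof in \cite{W} is the only earlier one for general $t$ that I know of.
The function $F(n)=\Phi(n;1)$ has been treated many times. Carlitz \cite{Car} computed
$F(f_i)$. Robbins \cite[Th.~4]{Rob} found the case $t=1$ of the recurrence \eqref{rec}
below, and Chow and Slattery \cite{CS} derived a formula for $F(n)$ taking these two
results as given. Berstel \cite{Ber} and Kempton \cite{Kem} wrote $F(n)$ in terms of
matrix products. Robbins also proved that $\Phi(n;-1)\in\{0,\pm1\}$. Ardila \cite{Ard}
reproved this by treating three subintervals of $[f_k,f_{k+1})$ separately, and Shallit
\cite{Sh} by a computation with Berstel's automaton. For general $t$, the recurrence
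\eqref{rec} is stated in \cite{W} as a corollary of the main theorem.

The ingredients of our argument are familiar. That the largest part has only two possible
values is used in \cite{Ard,W}. The finite products that define $G_k$ were studied for
$t=-1$ by Zhao \cite{Zh}. Sorting partitions according to whether they contain the largest
Zeckendorf part, as we do in \eqref{three}, is a standard device; see, e.g., \cite{KMP}.

The closest argument is that of Chow and Jones \cite[Lemmas 2.1 and 2.2]{CJ}. They prove,
also by deleting the largest part, and then iterate the identity
\[
F(m+f_k)=F(m)+F(m+f_{k-2}),\qquad\text{where $k\ge4$ and $0\le m<f_{k-3}$}.
\]
The bound on $m$ cannot be dropped (take $k=4$, $m=1$). It stops the iteration when the top
gap between Zeckendorf indices has shrunk to $2$ or $3$, which is just where odd and even
gaps begin to behave differently. The point of this note is to bound the parts instead of
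$m$. Then \eqref{step} holds with no restriction on $m$, the iteration runs to the end,
and one sum covers odd gaps, even gaps and the initial case $n=f_i$.

\smallskip
\noindent\textbf{Notation:}
\smallskip

$\Phi(n)$ -- short for $\Phi(n;t)$; thus $\Phi(0)=1$, and $\Phi(n)=0$ for $n<0$.
\smallskip

$\xi(a)$ -- the polynomial $t+t^2+\dots+t^a$.
\smallskip

$\lfloor y\rfloor$ -- the integer part of $y$.

\section{Counting Fibonacci partitions}

We recall the objects from \cite{W} that enter the formula, and then state and prove it.

\begin{definition}
The \textit{Zeckendorf partition} of a positive integer $n$ is its unique representation
(see \cite[Sec.~6.6]{GKP}) in the form
\[
n=f_{z_1}+\dots+f_{z_\lambda},\qquad\text{where $z_1\ge1$ and $z_l-z_{l-1}\ge2$ for $1<l\le\lambda$}.
\]
\end{definition}

\begin{definition}
With this notation, put
\[
a_1=\Bigl\lfloor\frac{z_1-1}{2}\Bigr\rfloor+1,\qquad
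a_l=\Bigl\lfloor\frac{z_l-z_{l-1}}{2}\Bigr\rfloor+1\quad\text{for $1<l\le\lambda$}.
\]
Cut the vector $(a_1,\dots,a_\lambda)$ between $a_{l-1}$ and $a_l$ whenever $z_l-z_{l-1}$
is odd. The resulting list of vectors, written $\alpha_1\times\dots\times\alpha_r$, is the
\textit{polyvector} of $n$.
\end{definition}

\begin{definition}
For positive integers $b_1,\dots,b_q$, put
\[
\Delta(b_1,\dots,b_q)=
\begin{vmatrix}
\xi(b_1)&t^{b_2+1}&&\\
1&\xi(b_2)&\ddots&\\
&\ddots&\ddots&t^{b_q+1}\\
&&1&\xi(b_q)
\end{vmatrix},
\]
where the blank entries are zero. The empty determinant equals $1$.
\end{definition}

Expansion along the last row gives, for $q\ge2$,
\begin{equation}\label{det}
\Delta(b_1,\dots,b_q)=\xi(b_q)\,\Delta(b_1,\dots,b_{q-1})-t^{b_q+1}\Delta(b_1,\dots,b_{q-2}).
\end{equation}

\begin{theorem}[Weinstein]\label{main}
If a positive integer $n$ has the polyvector $\alpha_1\times\dots\times\alpha_r$, then
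\begin{equation}\label{formula}
\Phi(n;t)=\Delta(\alpha_1)\,\Delta(\alpha_2)\cdots\Delta(\alpha_r).
\end{equation}
\end{theorem}

For example, $24=f_3+f_7$ has the polyvector $(2,3)$, and $\Delta(2,3)=t^2+2t^3+t^4+t^5$.
This accounts for the partitions
\[
21+3,\qquad 21+2+1,\qquad 13+8+3,\qquad 13+8+2+1,\qquad 13+5+3+2+1.
\]

The proof needs one lemma. For integers $n$ and $k\ge0$, let $G_k(n)$ be the coefficient of
$x^n$ in $\prod_{i=1}^k(1+tx^{f_i})$. For $k<0$, put $G_k(n)=0$. Then
\begin{align}
G_k(n)&=G_{k-1}(n)+t\,G_{k-1}(n-f_k)&&\text{if $k\ge1$},\label{A}\\
G_k(n)&=\Phi(n)&&\text{if $k\ge0$ and $n<f_{k+1}$},\label{B}\\
G_k(n)&=0&&\text{if $k\ge0$ and $n\ge f_{k+2}$}.\label{C}
\end{align}
The respective reasons are that $f_k$ is either unused or used, that no part of a
partition of $n$ exceeds $n$, and that
$f_1+\dots+f_k=\sum_{i=1}^k(f_{i+2}-f_{i+1})=f_{k+2}-2$.

\begin{lemma}\label{key}
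For all integers $m\ge0$ and $k\ge0$,
\[
G_k(m+f_k)=\sum_{s\ge1}t^s\,G_{k+1-2s}(m).
\]
\end{lemma}

\begin{proof}
Both sides equal $0$ for $k=0$, and $t\,G_0(m)$ for $k=1$. For $k\ge2$, apply \eqref{A} twice:
\begin{align*}
G_k(m+f_k)&=t\,G_{k-1}(m)+G_{k-1}(m+f_k)\\
&=t\,G_{k-1}(m)+t\,G_{k-2}(m+f_{k-2})+G_{k-2}(m+f_k).
\end{align*}
The last term vanishes by \eqref{C}. This proves \eqref{step}, and the lemma follows by
induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n_0=0$ and $n_l=f_{z_1}+\dots+f_{z_l}$. Then $n_l<f_{z_l+1}$ for $l\ge1$: this is clear
for $l=1$, and inductively
$n_l<f_{z_{l-1}+1}+f_{z_l}\le f_{z_l-1}+f_{z_l}=f_{z_l+1}$.
So \eqref{B} and Lemma \ref{key} give
\begin{equation}\label{sum}
\Phi(n_l)=G_{z_l}(n_{l-1}+f_{z_l})=\sum_{s\ge1}t^s\,G_{z_l+1-2s}(n_{l-1}).
\end{equation}
For $l=1$ this reads $\Phi(n_1)=\xi(a_1)$, because $G_i(0)=1$ for $i\ge0$, and
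$z_1+1-2s\ge0$ means $s\le a_1$.

Let $l\ge2$ and $j=z_{l-1}$. Since $f_j\le n_{l-1}<f_{j+1}$, we have
\begin{equation}\label{three}
G_i(n_{l-1})=
\begin{cases}
\Phi(n_{l-1})&\text{if $i>j-1$},\\
\Phi(n_{l-1})-t\,\Phi(n_{l-2})&\text{if $i=j-1$},\\
0&\text{if $i<j-1$}.
\end{cases}
\end{equation}
The outer lines come from \eqref{B} and \eqref{C}. For the middle one, \eqref{A} gives
$G_{j-1}(n_{l-1})=G_j(n_{l-1})-t\,G_{j-1}(n_{l-2})$, and \eqref{B} applies to both terms on the
right because $n_{l-2}<f_{j+1}-f_j\le f_j$.

Substitute \eqref{three} in \eqref{sum}. The index $z_l+1-2s$ is at least $j-1$ exactly when
$s\le a_l$. It equals $j-1$ exactly when $s=a_l$ and $z_l-j$ is even. Therefore
\begin{equation}\label{rec}
\Phi(n_l)=\xi(a_l)\,\Phi(n_{l-1})-\varepsilon_l\,t^{a_l+1}\,\Phi(n_{l-2}),
\end{equation}
where $\varepsilon_l=1$ if $z_l-z_{l-1}$ is even, and $\varepsilon_l=0$ if it is odd.

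The right side of \eqref{formula}, formed for $n_0,n_1,n_2,\dots$, has the same initial
values $1$ (the empty product) and $\xi(a_1)$. It also obeys \eqref{rec}. Indeed, passing
from $n_{l-1}$ to $n_l$ appends the factor $\Delta(a_l)=\xi(a_l)$ if $\varepsilon_l=0$. If
$\varepsilon_l=1$, it appends $a_l$ to the last vector, and we multiply \eqref{det} by the
remaining factors. Hence the two sides of \eqref{formula} agree for every $n_l$, in
particular for $n_\lambda=n$.
\end{proof}

The first consequence drawn from the theorem in \cite{W} can be read directly
from \eqref{rec}.

\begin{corollary}[Robbins \cite{Rob}]
For every positive integer $n$, the number $\chi(n)=\Phi(n;-1)$ lies in $\{0,\pm1\}$.
\end{corollary}

\begin{proof}
Call a pair $(u,v)$ \textit{good} if $u$, $v$ and $u+v$ all lie in $\{0,\pm1\}$. At $t=-1$ the
polynomial $\xi(a)$ equals $0$ for even $a$ and $-1$ for odd $a$. So the pair
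$(\chi(n_0),\chi(n_1))$ is good. If $(\chi(n_{l-2}),\chi(n_{l-1}))=(u,v)$ is good, then by
\eqref{rec} the next pair is one of $(v,0)$, $(v,u)$, $(v,-v)$, $(v,-u-v)$, and each of these
is good.
\end{proof}

\end{document}
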